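\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{standing}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An Elementary Analysis of Convergence and Equilibria\\
in the Networked Bivirus Epidemic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the model of two competing SIS viruses on a network of
populations. Ye, Anderson and Liu showed that, for generic parameters, the model
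has finitely many equilibria and almost every trajectory converges to one of
them. We give a short proof that uses neither resultants, nor transversality,
nor Hirsch's convergence theorem for monotone systems. First, we obtain
finiteness by solving the equilibrium equations for the self-infection rates.
We then obtain convergence, for all admissible parameters, by comparing the
velocity of a trajectory with a positive solution of the variational equation.
In particular, no limit cycle is attractive. Last, we examine the closing
sentence of the original theorem, which places every nonconvergent trajectory on
a limit cycle. Examples with four and eight nodes show that this is false, even
for generic parameters.
\end{abstract}

\section{Introduction}

Compartmental models on networks describe how a disease moves among many
interacting populations, and the first question about any such model is where
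its trajectories end up. For the Susceptible--Infected--Susceptible (SIS) model
with one virus, Lajmanovich and Yorke \cite{LY} gave a complete answer: one
equilibrium attracts every nonzero state. The bivirus model adds a second virus,
which spreads over its own graph and competes with the first for susceptible
individuals \cite{Liu,SS,Santos}. Several attractive equilibria, or a continuum
of equilibria, are then possible \cite{AY,Liu,YAL}.

The general result for this model is due to Ye, Anderson and Liu
\cite[Theorem~3.6]{YAL}. It asserts that for generic parameters the equilibria
are finite in number, also when all recovery rates are fixed at one, and that
almost every trajectory converges. It adds that the remaining trajectories lie
on nonattractive limit cycles. Finiteness is argued in \cite{YAL} with
resultants. It was revisited by Anderson and Ye \cite{AY}, who also showed that
the equilibria are generically nondegenerate, and a hypergraph extension is
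treated in \cite{GAYU} with the parametric transversality theorem. For
convergence, these works and the recent paper \cite{GYA} appeal to the theory of
monotone systems founded by Hirsch \cite{Hirsch,Smith}. Most of the work is then
done inside that theory, which passes through a chain of results on limit sets
ending in the limit set dichotomy. Its versions for smooth systems, which do not
need finitely many equilibria, require further spectral arguments
\cite{EHS,Pol,ST}.

This paper proves the theorem directly. Beyond textbook algebra and analysis,
the only input is the single virus theorem of \cite{LY}. The contributions are
as follows.
\begin{enumerate}
\item We prove finiteness outside the zero set of a polynomial, using only that
$m+1$ rational functions of $m$ variables are algebraically dependent. Only the
self-infection rates need to be free parameters.
\item We prove that almost every trajectory converges, with no genericity
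assumption. The proof multiplies two estimates. A positive solution of the
variational equation almost never grows faster than $t^2$, and the velocity of a
trajectory that is not eventually monotone is exponentially smaller than that
solution.
\item We prove that every limit cycle is nonattractive, and show that the further
claim, that nonconvergent trajectories lie on limit cycles, is false. They need
not even approach one. The examples are independent of the proof of the theorem.
\end{enumerate}

Several ingredients are known. Monotonicity of the model is due to
\cite{Santos,YAL}. The algebraic step is the classical proof that a rational map
between spaces of equal dimension has generically finite fibres. The contraction
estimate is the Markov--Doeblin estimate for stochastic matrices \cite{Seneta},
an elementary form of Birkhoff contraction and of exponential separation
\cite{PT}. Comparing the velocity with a positive tangent direction is central
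to the work of Forni and Sepulchre \cite{FS}, and Sontag \cite{Sontag} uses the
same picture as intuition for Hirsch's theorem. Slicing the state space by
ordered lines, and the argument with sums of return times in
Appendix~\ref{app:boundary}, go back to Hirsch \cite{Hirsch}. That exponential
growth is exceptional in strongly monotone systems is shown in \cite{WY}. What
we have not seen elsewhere is the one-line integral bound \eqref{eq:line}
combined with the contraction estimate to give trajectories of finite length.

Section~\ref{sec:prelim} sets up the model, Section~\ref{sec:main} states the
results, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:A} contains
the entire proof of the theorem, and Appendix~\ref{app:B} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For vectors or matrices, $a\le b$ and $a\ll b$ denote weak and strict inequality
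in every entry. The vector of ones is $\one$, the norm is $|a|=\sum_i|a_i|$, and
$\osc a=\max_i a_i-\min_i a_i$. A square matrix is Metzler if its off-diagonal
entries are nonnegative. By the Perron--Frobenius theorem, an irreducible Metzler
matrix has a real eigenvalue of largest real part, its Perron eigenvalue, with a
left eigenvector $\ell\gg0$.

We write $\phi_t$ for the flow and $\omega(z)$ for the set of limit points of
$\phi_t(z)$ as $t\to\infty$. For a bounded trajectory, $\omega(z)$ is nonempty,
compact and connected, and $\phi_t(\omega(z))=\omega(z)$. If it is a single
point, the trajectory converges and that point is an equilibrium.

\subsection{The bivirus equations}

There are $n\ge2$ populations. Let $x_i$ and $y_i$ be the fractions of population
$i$ carrying virus~1 and virus~2, and let $s=\one-x-y$ be the vector of
susceptible fractions. With $S=\diag(s)$, the model is
\begin{equation}\label{eq:model}
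\dot x=(-D^1+SB^1)\,x,\qquad \dot y=(-D^2+SB^2)\,y .
\end{equation}
Here $D^k=\diag(\delta^k_i)$ contains the recovery rates of virus $k$, and
$B^k=(\beta^k_{ij})$ its infection rates. We call parameters \emph{admissible}
if they satisfy the following assumption from \cite{YAL}.

\begin{standing}
For $k=1,2$, all $\delta^k_i$ are positive, and $B^k$ is nonnegative and
irreducible.
\end{standing}

It is convenient to take $z=(x,-y)$ as the state and to write \eqref{eq:model} as
$\dot z=F(z)$. Put
\[
\Omega=\{z: x\gg0,\ y\gg0,\ s\gg0\},\qquad
\Delta=\{z\in\overline\Omega: x\ne0,\ y\ne0\}.
\]
The set $\Omega$ is open, bounded and convex. The set $\Delta$ is the set of
initial conditions considered in \cite{YAL}, and $\Delta\setminus\Omega$ has
measure zero.

The faces $\{y=0\}$ and $\{x=0\}$ are invariant, and each carries a single virus
model. Let $\lambda^k$ be the Perron eigenvalue of $B^k-D^k$.

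\begin{lemma}[Lajmanovich and Yorke \cite{LY}]\label{lem:LY}
On $[0,1]^n$, the system $\dot x=(-D^1+\diag(\one-x)B^1)x$ has an asymptotically
stable equilibrium $\bar x$ that attracts every nonzero state. If
$\lambda^1\le0$ then $\bar x=0$, and otherwise $\bar x\gg0$.
\end{lemma}

Define $\bar y$ in the same way for virus~2, and set $e^+=(\bar x,0)$ and
$e^-=(0,-\bar y)$.

\subsection{Monotonicity}

The only facts about monotonicity that we need are collected below. They are
known \cite{Santos,YAL}, and we prove them in Appendix~\ref{app:mono}.

\begin{lemma}\label{lem:mono}
For every $t>0$ the following hold.
\begin{enumerate}
\item $\phi_t(\overline\Omega)\subset\overline\Omega$ and
$\phi_t(\Delta)\subset\Omega$.
\item The derivative of the flow satisfies $d\phi_t(z)\gg0$ for $z\in\Omega$.
\item If $z\le z'$ are distinct points of $\overline\Omega$, at least one of
which is in $\Omega$, then $\phi_t(z)\ll\phi_t(z')$.
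\end{enumerate}
\end{lemma}

\section{Main results}\label{sec:main}

We state and discuss the results here, and defer the proofs to the appendices.

\subsection{General result on equilibria and convergence}

As in \cite{YAL}, some of the rates $\delta^k_i,\beta^k_{ij}$ are regarded as
\emph{free} and the others as fixed. A property is \emph{generic} if it holds for
all admissible values of the free parameters outside the zero set of a nonzero
polynomial.

\begin{theorem}\label{thm:main}
The system \eqref{eq:model} has the following properties.
\begin{enumerate}
\item If the free parameters include the diagonal entries of $B^1$ and $B^2$,
then generically there are finitely many equilibria in $\R^{2n}$. In particular
this holds for generic $D^1,D^2,B^1,B^2$, and for generic $B^1,B^2$ when
$D^1=D^2=I_n$.
\item For all admissible parameters, the trajectory from almost every initial
condition in $\Delta$ converges to an equilibrium.
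\item For all admissible parameters, every limit cycle is nonattractive: the
initial conditions in $\Delta$ whose trajectories approach a nonconstant periodic
orbit form a set of measure zero.
\end{enumerate}
\end{theorem}

Items 1 and 2 contain the finiteness and convergence assertions of
\cite[Theorem~3.6]{YAL}. Item~3 is the valid part of its closing sentence, to
which we return in Section~\ref{sec:examples}. Item~1 is proved in
Appendix~\ref{app:finite}, with no reference to the dynamics.

\subsection{Properties of trajectories}

Convergence is a consequence of two lemmas. The first takes the place of
Hirsch's theorem, and is proved in Appendix~\ref{app:interior}.

\begin{lemma}\label{lem:interior}
For almost every $z\in\Omega$, if $\omega(z)\subset\Omega$ then $\phi_t(z)$
converges.
\end{lemma}

The Jacobian becomes reducible when a virus is extinct, so trajectories that
approach the boundary need a separate argument. It is given in
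Appendix~\ref{app:boundary}.

\begin{lemma}\label{lem:boundary}
If $z\in\Omega$ and $\omega(z)\not\subset\Omega$, then $\phi_t(z)$ converges.
\end{lemma}

Since $\Delta\setminus\Omega$ has measure zero, the two lemmas give item~2 of
Theorem~\ref{thm:main}. Item~3 follows, because a trajectory that approaches a
nonconstant periodic orbit does not converge to an equilibrium.

\begin{remark}
The proof of Lemma~\ref{lem:interior} makes no use of the form of
\eqref{eq:model}. It applies to any $C^1$ vector field with an irreducible
Metzler Jacobian on a bounded, convex, open, forward invariant set.
\end{remark}

\subsection{Nonconvergent trajectories in low order systems}\label{sec:examples}

The closing sentence of \cite[Theorem~3.6]{YAL} says that a trajectory which
fails to converge is on a nonattractive limit cycle. Monotone systems theory does
not give this, since it says only that such trajectories are rare. The next
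result shows that the sentence is false, and that it stays false if ``is on'' is
weakened to ``approaches''.

\begin{proposition}\label{prop:examples}
Let all entries of $B^1$ and $B^2$ be free, and let the recovery rates be either
all free or all equal to one.
\begin{enumerate}
\item For $n=4$ there is a nonempty open set of admissible parameters for which
$\Omega$ contains a hyperbolic limit cycle, as well as trajectories that are
neither convergent nor periodic.
\item For $n=8$ and any nonzero polynomial $Q$ in the free parameters, there are
admissible parameters with $Q\ne0$ for which $\Omega$ contains an invariant torus
carrying no equilibrium and no periodic orbit.
\end{enumerate}
\end{proposition}

A trajectory on such a torus approaches neither an equilibrium nor a limit cycle,
and no choice of exceptional algebraic set removes either example. Anderson and
Ye \cite{AY} remarked that no bivirus system had been shown to have a limit
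cycle, and we know of no example published since. Ours is a ring of cyclic
inhibition, in the spirit of May and Leonard \cite{ML}.

\section{Conclusions}\label{sec:concl}

Generic finiteness of equilibria in the bivirus model comes down to algebraic
dependence. Convergence almost everywhere comes down to an integral bound, a
contraction estimate and the single virus theorem, and it needs no genericity.
The exceptional set of initial conditions can contain limit cycles and invariant
tori. We leave open whether it can support chaotic dynamics, and whether every
trajectory converges when $n=3$.

\appendix

\section{Proofs of main results}\label{app:A}

\subsection{Proof of Lemma~\ref{lem:mono}}\label{app:mono}

We use a standard fact. If an $m\times m$ matrix $M(t)$ is continuous for
$t\ge0$, and Metzler and irreducible for $t>0$, then the transition matrix of
$\dot\xi=M(t)\xi$ from time $0$ to any time $t>0$ is $\gg0$. Indeed, after adding
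a multiple of the identity we may assume that $M$ is nonnegative with positive
diagonal on $[0,t]$. Every term of the Peano--Baker series is then nonnegative,
and the term of order $m$ is $\gg0$.

On $\overline\Omega$ we have $\dot x_i\ge0$ where $x_i=0$, and $\dot y_i\ge0$
where $y_i=0$. Also $\dot s_i=\delta^1_ix_i+\delta^2_iy_i>0$ where $s_i=0$. So
$\overline\Omega$ is forward invariant and $s\gg0$ for $t>0$. The fact, applied
to the two equations in \eqref{eq:model}, now completes item~1. Applied to the
variational equation it gives item~2, because
\[
dF=\begin{bmatrix}
-D^1+SB^1-\diag(B^1x)&\diag(B^1x)\\
\diag(B^2y)&-D^2+SB^2-\diag(B^2y)
\end{bmatrix}
\]
is Metzler and irreducible on $\Omega$. For item~3, integrate $d\phi_t$ along the
open segment from $z$ to $z'$, which lies in $\Omega$. \qed

\subsection{Proof of Theorem~\ref{thm:main}, item 1}\label{app:finite}

Let $\theta\in\R^m$ be the vector of free parameters. At an equilibrium every
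$s_i$ is nonzero, since $s_i=0$ would force $x_i=y_i=0$ and hence $s_i=1$. So
whenever $x_i\ne0$, the equation $\dot x_i=0$ can be written as
\begin{equation}\label{eq:solve}
\beta^1_{ii}=\frac{\delta^1_i}{1-x_i-y_i}-\frac1{x_i}\sum_{j\ne i}\beta^1_{ij}x_j ,
\end{equation}
and the same holds for virus~2 whenever $y_i\ne0$.

Consider the equilibria with a given set of nonzero coordinates. Form $u\in\R^m$
from $\theta$ by replacing $\beta^1_{ii}$ with $x_i$ if $x_i\ne0$, and
$\beta^2_{ii}$ with $y_i$ if $y_i\ne0$. Then $u$ determines the equilibrium, and
\eqref{eq:solve} says that $\theta=\Phi(u)$ for a fixed rational map
$\Phi=(\Phi_1,\dots,\Phi_m)$ whose denominators do not vanish at $u$.

For each $j$, the $m+1$ rational functions $u_j,\Phi_1,\dots,\Phi_m$ of $m$
variables are algebraically dependent. So there is a nonzero polynomial $P_j$
with $P_j(u_j,\Phi(u))\equiv0$. Regard $P_j(T,\theta)$ as a polynomial in $T$,
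and let $Q_j(\theta)$ be one of its coefficients that is not identically zero. If
$Q_j(\theta)\ne0$, then $u_j$ is one of the finitely many roots of
$P_j(\cdot,\theta)$. The product of the $Q_j$, over all $j$ and over the $2^{2n}$
possible sets of nonzero coordinates, is the required polynomial. \qed

\subsection{Proof of Lemma~\ref{lem:interior}}\label{app:interior}

For $z\in\Omega$, consider two solutions of the variational equation,
\[
v(t)=d\phi_t(z)F(z)=F(\phi_t(z)),\qquad w(t)=d\phi_t(z)\one\gg0 .
\]

\emph{Step 1: $w$ grows slowly.} A line $z=z_0+\tau\one$ meets $\Omega$ in an
interval. On that interval $|w(k)|$ is the $\tau$-derivative of
$\one^\top\phi_k(z)$, a function with values in $[-n,n]$. Hence
\begin{equation}\label{eq:line}
\int|w(k)|\,d\tau\le2n\qquad(k=1,2,\dots).
\end{equation}
So $\sum_k k^{-2}|w(k)|$ is integrable on each such interval. By Tonelli's
theorem it is finite for almost every $z\in\Omega$. Fix such a $z$ with
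$\omega(z)\subset\Omega$. Then $|w(k)|=O(k^2)$.

\emph{Step 2: the ratios $r_i(k)=v_i(k)/w_i(k)$ contract.} The trajectory stays
in a compact subset of $\Omega$, so the entries of $A=d\phi_1(\phi_k(z))$ lie in
an interval $[c,C]$ with $0<c<C$ independent of $k$. Put $\kappa=c/C$. From
$v(k+1)=Av(k)$ and $w(k+1)=Aw(k)$ we get
\[
r_i(k+1)=\sum_j\pi_{ij}\,r_j(k),\qquad
\pi_{ij}=\frac{A_{ij}w_j(k)}{\sum_lA_{il}w_l(k)}\ge\kappa\,\frac{w_j(k)}{|w(k)|}.
\]
Each row of $(\pi_{ij})$ sums to one, and all rows dominate the same nonnegative
vector of mass $\kappa$. That common part cancels in $r_i(k+1)-r_{i'}(k+1)$, so
$\osc r(k+1)\le(1-\kappa)\osc r(k)$.

\emph{Step 3: conclusion.} If $v(k)\gg0$ or $v(k)\ll0$ for some $k$, the same is
true at all later times by Lemma~\ref{lem:mono}. Every coordinate of $\phi_t(z)$
is then eventually monotone, and so converges. Otherwise
$\min_ir_i(k)\le0\le\max_ir_i(k)$ for every $k$, and therefore
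\[
|v(k)|\le|w(k)|\,\osc r(k)=O\big(k^2(1-\kappa)^k\big).
\]
Since $dF$ is bounded along the trajectory, Gronwall's inequality gives
$|v(t)|=O(|v(k)|)$ for $k\le t\le k+1$. Thus $\int_0^\infty|v(t)|\,dt<\infty$.
The trajectory has finite length, and so it converges. \qed

\subsection{Proof of Lemma~\ref{lem:boundary}}\label{app:boundary}

Write $z(t)=\phi_t(z)$ and $\omega=\omega(z)$. Since $(0,-y)\le z\le(x,0)$,
Lemmas~\ref{lem:LY} and~\ref{lem:mono} give
\begin{equation}\label{eq:box}
e^-\le q\le e^+\qquad\text{for all }q\in\omega .
\end{equation}
So virus $k$ dies out if $\lambda^k\le0$. If both do, we are done. Assume
therefore that some $\lambda^k$ is positive.

\emph{Step 1: $0\notin\omega$.} Let $\ell^k\gg0$ be a left Perron eigenvector of
$B^k-D^k$ if $\lambda^k>0$, and let $\ell^k=0$ otherwise. Put
$V=\ell^1\cdot x+\ell^2\cdot y>0$. We have
$\ell^1\cdot\dot x=(\lambda^1+O(|z|))\,\ell^1\cdot x$, and likewise for $y$, so
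$\dot V>0$ when $|z|$ is small. A virus with $\ell^k=0$ dies out, so at large
times $|z|$ is small whenever $V$ is. Hence there are $t_0$ and $\varepsilon>0$
such that $\dot V>0$ whenever $t\ge t_0$ and $V<\varepsilon$. This gives
$V(t)\ge\min\{V(t_0),\varepsilon\}$ for $t\ge t_0$.

\emph{Step 2: $\omega$ does not meet $\Omega$.} Since $\omega=\phi_1(\omega)$ and
$\phi_1(\Delta)\subset\Omega$, every point of $\omega\setminus\Omega$ has $x=0$
or $y=0$. Such a point exists, and by symmetry we may assume it has $x=0$. It has
$y\ne0$ by Step~1, so its trajectory tends to $e^-$, and $e^-\in\omega$.

Suppose that $q\in\omega\cap\Omega$. By \eqref{eq:box} and Lemma~\ref{lem:mono},
$e^-\ll\phi_1(q)$. Both points lie in $\omega$, so there are $t_1$ and $T>0$ with
$z(t_1)\ll z(t_1+T)$. The set of $T>0$ satisfying this inequality is open, and it
is closed under addition by Lemma~\ref{lem:mono}. It therefore contains all large
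$T$. Then $x(t)\gg x(t_1)\gg0$ for all large $t$, which contradicts
$e^-\in\omega$.

\emph{Step 3: conclusion.} The connected set $\omega$ now lies in
$\{x=0\}\cup\{y=0\}$ and avoids the origin, so it lies in $\{x=0,\ y\ne0\}$. An
asymptotically stable equilibrium attracts compact subsets of its basin
uniformly. By Lemma~\ref{lem:LY}, $\omega=\phi_t(\omega)$ therefore shrinks to
$e^-$ as $t\to\infty$, that is, $\omega=\{e^-\}$. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Applying bifurcation theory to the proof of
Proposition~\ref{prop:examples}}\label{app:B}

\subsection{Background}

We use three standard results, none of which is needed for
Theorem~\ref{thm:main}.

\emph{Hopf bifurcation} \cite[Chapters 3 and 5]{Kuz}. Suppose a smooth family of
vector fields has an equilibrium whose only eigenvalues on the imaginary axis at
$a=a_0$ are a simple nonzero pair $\lambda(a_0),\overline{\lambda(a_0)}$. Let
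$\dot\xi=\lambda(a_0)\xi+c\,\xi|\xi|^2+\cdots$ be the normal form on the centre
manifold. If $\re\lambda'(a_0)>0$ and $\re c<0$, then for $a$ slightly above
$a_0$ there is a small hyperbolic limit cycle near the equilibrium. It has a
Floquet multiplier inside the unit circle, and its angular frequency is
\begin{equation}\label{eq:freq}
\im\lambda(a)-\re\lambda(a)\,\frac{\im c}{\re c}+o(a-a_0).
\end{equation}

\emph{Persistence} \cite{Fen,HPS}. A hyperbolic cycle, or more generally a
compact normally hyperbolic invariant manifold, persists under $C^1$-small
perturbations of the vector field, and varies continuously in the $C^1$ topology.

\emph{Rotation numbers} \cite[Chapter 11]{KH}. The rotation number of an
orientation-preserving circle homeomorphism depends continuously on the map. It
is irrational exactly when there is no periodic point.

\subsection{Proof of item 1}

Take $D^1=D^2=I_4$. For $a>0$, put $\beta=a+\frac54$ and $\alpha=4a\beta$, and let
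\[
B^1=\begin{bmatrix}\beta&0&0&0\\ \alpha&0&0&0\\0&0&\beta&0\\0&0&\alpha&0\end{bmatrix},
\qquad
B^2=\begin{bmatrix}0&0&0&\alpha\\0&\beta&0&0\\0&\alpha&0&0\\0&0&0&\beta\end{bmatrix}.
\]
These matrices are reducible, and we perturb them at the end. Index the nodes
modulo $4$, and let $h_j=x_j$ for odd $j$ and $h_j=y_j$ for even $j$. In the
coordinates $(h,s)$, the system \eqref{eq:model} is
\[
\dot h_j=(\beta s_j-1)h_j,\qquad
\dot s_j=1-s_j-s_j(\beta h_j+\alpha h_{j-1}).
\]
It has the equilibrium $h_j=1/(4\beta)$, $s_j=1/\beta$, which lies in $\Omega$.
Substituting $h_j=(1+p_j)/(4\beta)$ and $s_j=(1+\sigma_j)/\beta$ gives
\begin{equation}\label{eq:ring}
\dot p_j=\sigma_j+p_j\sigma_j,\qquad
\dot\sigma_j=-\beta\sigma_j-g_j-g_j\sigma_j,\qquad
g_j=\tfrac14p_j+ap_{j-1}.
\end{equation}
On the Fourier mode proportional to $\zeta^{-j}$, where $\zeta^4=1$, the linear
part has characteristic polynomial $\lambda^2+\beta\lambda+\frac14+a\zeta$. Let
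$a_0=\frac54$, so that $\beta=\frac52$. The modes $\zeta=\pm1$ have real nonzero
roots. The mode $\zeta=-\ii$ has roots $\ii/2$ and $-(5+\ii)/2$, and $\zeta=\ii$
has their conjugates. Implicit differentiation at $\lambda=\ii/2$ gives
$\lambda'(a_0)=(2+5\ii)/29$.

To find $c$, write the centre manifold as
\[
p_j=2\re\big(\ii^jP_1\xi+(-1)^jP_2\xi^2\big)+P_0|\xi|^2+O(|\xi|^3),
\]
and expand $\sigma_j$ and $g_j$ in the same way, with coefficients $\Sigma_m$ and
$G_m$. The critical eigenvector gives $P_1=1$, $\Sigma_1=\ii/2$ and
$G_1=(1-5\ii)/4$, while $G_0=\frac32P_0$ and $G_2=-P_2$. The terms in $|\xi|^2$
and $\xi^2$ of \eqref{eq:ring} are
\begin{align*}
0&=\Sigma_0+2\re(P_1\bar\Sigma_1), &
0&=-\tfrac52\Sigma_0-G_0-2\re(G_1\bar\Sigma_1),\\
\ii P_2&=\Sigma_2+P_1\Sigma_1, &
\ii\Sigma_2&=-\tfrac52\Sigma_2-G_2-G_1\Sigma_1 .
\end{align*}
Their solution is $P_0=\frac56$, $\Sigma_0=0$, $P_2=9\mu$ and $\Sigma_2=-\mu$,
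where $\mu=(9+\ii)/164$. The coefficients of $\ii^j\xi|\xi|^2$ in the two
quadratic terms of \eqref{eq:ring} are then
\begin{align*}
f_1&=P_1\Sigma_0+P_0\Sigma_1+P_2\bar\Sigma_1+\bar P_1\Sigma_2
=\frac{-27+161\ii}{984},\\
f_2&=-(G_1\Sigma_0+G_0\Sigma_1+G_2\bar\Sigma_1+\bar G_1\Sigma_2)
=\frac{33-789\ii}{984}.
\end{align*}
Projecting with the left eigenvector $\big(\frac{5+\ii}2,1\big)$ of the critical
mode gives
\[
c=\frac{\frac{5+\ii}2f_1+f_2}{\frac{5+\ii}2P_1+\Sigma_1}
=-\frac{1375+1770\,\ii}{14268}.
\]
So for $a$ slightly above $a_0$ there is a hyperbolic limit cycle
$\gamma_a\subset\Omega$, with a Floquet multiplier inside the unit circle. It
persists for all nearby parameters. These include a nonempty open set with
$B^1,B^2\gg0$, whether or not the recovery rates are held fixed. Points of its
local stable manifold that are close to the cycle but not on it lie in $\Omega$,
and their trajectories are neither convergent nor periodic. \qed

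\subsection{Proof of item 2}

By \eqref{eq:freq}, the angular frequency of $\gamma_a$ is
$\frac12+\frac{23}{275}(a-a_0)+o(a-a_0)$. It is not constant, so we can fix a
value of $a$ near which it is not locally constant. Two disjoint copies of the
corresponding network form a system with eight nodes and an invariant torus
$\gamma_a\times\gamma_a\subset\Omega$. The torus is normally hyperbolic, because
the flow on it is linear in phase coordinates and both cycles are hyperbolic.

The torus persists for all parameters $\theta$ in a small ball $W$. The flow on
it remains close to the linear one, so it has no equilibrium and has a circle as
a global cross-section. The rotation number $\varrho(\theta)$ of the return map
is continuous on $W$. For uncoupled copies it is the ratio of their frequencies,
so changing $a$ in one copy shows that $\varrho$ is not constant.

The uncoupled parameter values lie in the closure of the convex open set
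$W_+=\{\theta\in W: B^1,B^2\gg0\}$, so $\varrho$ is not constant on $W_+$ either.
Since $\{Q\ne0\}$ is dense, we can choose $\theta_0,\theta_1\in W_+$ with
$Q(\theta_0)\ne0$ and $\varrho(\theta_0)\ne\varrho(\theta_1)$. On the segment
joining them, $Q$ has finitely many zeros, while $\varrho$ takes infinitely many
irrational values. Some point of the segment therefore has $Q\ne0$ and irrational
$\varrho$, and its torus carries no periodic orbit. \qed

\end{document}
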